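\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bT}{\mathbb{T}}
\newcommand{\GL}{{\rm GL}}\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}\newcommand{\Sha}{{\rm Sha}^2_\omega}

\title[Tori of Bravais groups and of irreducible $p$-groups]
{Rationality problem for algebraic tori of Bravais groups
and of irreducible $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E72, 14E08, 20C10, 20G15.}
\keywords{Algebraic tori, flabby class, Bravais group,
maximal finite subgroup, two-graph, retract rational, stably rational.}

\begin{document}

\begin{abstract}
Let $G$ be a finite subgroup of $\GL(n,\bZ)$ and $F$ be the flabby class
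of its natural lattice. Voskresenskii asked whether $H^1(G,F)$ vanishes
when $G$ is a Bravais group, or at least when $G$ is a maximal finite
subgroup. Hoshi and Yamasaki verified this for $n\leq 6$.
We answer both forms of the question in the negative.
There are counterexamples among Bravais groups in every dimension
$n\geq 8$, and among absolutely irreducible maximal finite groups in
infinitely many dimensions. Moreover, over a number field, every torus
whose splitting group contains $-1$ is stably birational to a torus
whose splitting group is maximal.
We also determine when $F$ is invertible at a prime $p$, provided that a
central element of order $p$ of a Sylow $p$-subgroup has no non-zero
fixed vector. This applies to all Bravais groups at $p=2$, and it
classifies the retract rational and the stably rational simple tori
split by $p$-groups of odd order, in every dimension.
\end{abstract}

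\maketitle

\tableofcontents

\section{Introduction}\label{seInt}

Let $L/k$ be a finite Galois extension with group $G$.
A {\it $G$-lattice} is a $\bZ[G]$-module which is free of finite rank
over $\bZ$. We write $T_M$ for the $k$-torus with character lattice $M$.
Its function field is $L(M)^G$, and its {\it splitting group} is the
image of $G$ in $\GL(M)$. For a finite subgroup $G\leq\GL(n,\bZ)$, we
write $M_G$ for the natural lattice $\bZ^n$. We call $G$
{\it irreducible} if $M_G\otimes\bQ$ is irreducible, that is, if the
corresponding torus is simple.

Every $G$-lattice $M$ has a flabby resolution $0\to M\to P\to F\to 0$.
The class of $F$ modulo permutation lattices is the {\it flabby class}
$[M]^{fl}$ (see Section \ref{sePre}). It governs the stable birational
geometry of $T_M$.

\begin{theorem}[{Endo and Miyata \cite{EM73}, Voskresenskii \cite{Vos98},
Saltman \cite{Sal84}}]\label{thEVS}
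Let $M$ and $M'$ be $G$-lattices.\\
{\rm (i)} $T_M$ and $T_{M'}$ are stably $k$-birational if and only if
$[M]^{fl}=[M']^{fl}$. In particular, stable $k$-rationality of $T_M$
amounts to $[M]^{fl}=0$.\\
{\rm (ii)} Retract $k$-rationality of $T_M$ amounts to the invertibility
of $[M]^{fl}$.
\end{theorem}

The first obstruction derived from the flabby class is the finite group
$H^1(G,[M]^{fl})$. Over a number field it is the unramified Brauer group
of $T_M$ modulo constants. It vanishes exactly when $T_M$ has weak
approximation and its torsors satisfy the Hasse principle
(see \cite[Section 11.6]{Vos98}).

A finite group $G\leq\GL(n,\bZ)$ is a {\it Bravais group} if it contains
every element of $\GL(n,\bZ)$ which preserves all $G$-invariant quadratic
forms. Maximal finite subgroups are Bravais groups, and Bravais groups
contain $-1$. Voskresenskii studied the tori of such groups
(see \cite[Section 8]{Vos98}). The model examples come from root
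systems. There $H^1(G,[M]^{fl})$ vanishes by a theorem of Klyachko
\cite{Kly89}, although the tori are seldom stably rational
(Cortella and Kunyavskii \cite{CK00}).
As recorded in \cite[Section 7]{HY17}, Voskresenskii asked whether
\[
H^1(G,[M_G]^{fl})=0
\]
holds for all Bravais groups $G$, or at least for all maximal finite
subgroups. A computer calculation supports a positive answer.

\begin{theorem}[{Hoshi and Yamasaki \cite[Theorem 7.1]{HY17}}]
The group $H^1(G,[M_G]^{fl})$ is trivial for every Bravais group
$G\leq\GL(n,\bZ)$ with $n\leq 6$.
\end{theorem}

The first aim of this paper is to answer Voskresenskii's question.

\begin{theorem}[Bravais groups]\label{thB}
For every $n\geq 8$, there exists a Bravais group $G\leq\GL(n,\bZ)$ with
$G\simeq C_2^3$ and $H^1(G,[M_G]^{fl})\simeq\bZ/2\bZ$.
\end{theorem}

For maximal groups much more is true. Maximality puts no restriction on
the flabby class beyond the presence of $-1$.

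\begin{theorem}[Maximal finite groups]\label{thU}
Let $H\leq\GL(m,\bZ)$ be a finite group containing $-1$. Then there exist
an integer $n$, a maximal finite subgroup $G\leq\GL(n,\bZ)$ and a
surjection $G\to H$ such that $[M_G]^{fl}=[M_H]^{fl}$, where $M_H$ is
regarded as a $G$-lattice.
\end{theorem}

\begin{corollary}\label{corU}
{\rm (i)} The groups which occur as $H^1(G,[M_G]^{fl})$ for maximal finite
subgroups $G$ are exactly the groups $(\bZ/2\bZ)^r$, $r\geq 0$.
The same holds for Bravais groups.\\
{\rm (ii)} Let $k$ be a number field. Every $k$-torus whose splitting
group contains $-1$ is stably $k$-birational to a $k$-torus whose
splitting group is a maximal finite subgroup.
\end{corollary}

In particular, already over $\bQ$ there is a torus with maximal splitting
group for which weak approximation or the Hasse principle fails.

The groups constructed for Theorem \ref{thU} are reducible.
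Irreducibility does not change the answer.

\begin{theorem}[Absolutely irreducible maximal finite groups]\label{thI}
Let $q\geq 5$ be a prime such that $q+1$ is not a power of $2$. Then
$\GL(q^3,\bZ)$ has an absolutely irreducible maximal finite subgroup
$G\simeq C_2\times{\rm P\Gamma U}_3(q)$ with $H^1(G,[M_G]^{fl})\neq 0$.
\end{theorem}

The smallest case is $q=5$, in dimension $125$. The cohomology class comes
from Taylor's unitary two-graph \cite{Tay77}. It is the invariant of
a two-graph studied by Cameron \cite{Cam77}, and its triviality on cyclic
subgroups is a theorem of Mallows and Sloane \cite{MS75}.
The proof of Theorem \ref{thI} uses the classification of doubly
transitive groups. No other result here depends on the classification of
finite simple groups.

The second aim is to determine what the presence of $-1$ does imply.
We treat all primes at once. We say that $[M]^{fl}=[F]$ is
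{\it $p$-invertible} if $F\otimes\bZ_p$ is a permutation lattice for a
Sylow $p$-subgroup of $G$. The class is invertible if and only if it is
$p$-invertible for all $p$ (see Scavia \cite{Sca20}, where the geometric
meaning of this notion is also explained).
Let $\zeta_r$ be a primitive $r$-th root of unity.

\begin{theorem}\label{thC}
Let $M$ be a $G$-lattice and $S$ be a Sylow $p$-subgroup of $G$.
Assume that $S$ has a central element $z$ of order $p$ with $M^z=0$.
The following conditions are equivalent:\\
{\rm (i)} $[M]^{fl}$ is $p$-invertible;\\
{\rm (ii)} $M\otimes\bZ_p$ is a direct sum of $\bZ_p[S]$-lattices of the
form $\Ind_K^S\bZ_p[\zeta_p]$, where $K\leq S$ acts through a surjection
$K\to\langle\zeta_p\rangle$;\\
{\rm (iii)} $M/(1-z)M$ is a permutation $\bF_p[S]$-module.
\end{theorem}

The implication (iii) $\Rightarrow$ (ii) is a theorem of Weiss
\cite{Wei88}. What we add is (i) $\Rightarrow$ (ii).

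\begin{corollary}\label{corC}
Let $G\leq\GL(n,\bZ)$ be finite, $n\geq 2$, $M=M_G$ and $T=T_M$.\\
{\rm (i)} If $G$ is a Bravais group, then $[M]^{fl}$ is $2$-invertible if
and only if a Sylow $2$-subgroup permutes a basis of $M/2M$.\\
{\rm (ii)} Let $G$ be irreducible and nilpotent, and choose a central
element $z_p$ of order $p$ for each prime $p$ dividing $|G|$. Then $T$ is
retract $k$-rational if and only if, for each such $p$, the Sylow
$p$-subgroup permutes a basis of $M/(1-z_p)M$.\\
{\rm (iii)} Assume that a Sylow $2$-subgroup of $G$ is absolutely
irreducible. Then $T$ is retract $k$-rational if and only if it is
$k$-rational, if and only if $G$ is conjugate in $\GL(n,\bZ)$ to a group
of signed permutation matrices.
\end{corollary}

For odd $p$-groups we can also decide stable rationality.
Let $p$ be odd and $G\neq 1$ be an irreducible $p$-subgroup of
$\GL(n,\bZ)$. By Roquette \cite{Roq58} and Ford \cite{For87}, there exist
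$a\geq 1$, $K\leq G$ and a surjection $K\to\langle\zeta_{p^a}\rangle$ such
that
\[
M_G\otimes\bQ\simeq\Ind_K^G\bQ(\zeta_{p^a}),\qquad
{\rm End}_G(M_G\otimes\bQ)=\bQ(\zeta_{p^a}).
\]
Put $\mathcal{O}=\bZ[\zeta_{p^a}]$ and $N=\Ind_K^G\mathcal{O}$. Then
$\Hom_G(M_G,N)$ is a projective $\mathcal{O}$-module of rank one.

\begin{theorem}[Simple tori split by odd $p$-groups]\label{thP}
With this notation, let $M=M_G$, and let $z\in G$ be central of order
$p$. The following conditions are equivalent:\\
{\rm (i)} $T_M$ is stably $k$-rational;\\
{\rm (ii)} $M/(1-z)M$ is a permutation $\bF_p[G]$-module and
$\Hom_G(M,N)$ is a free $\mathcal{O}$-module;\\
{\rm (iii)} $T_M\times\mathbb{A}^n$ is $k$-rational.
\end{theorem}

We do not decide Voskresenskii's question in dimension $7$.
Apart from Corollary \ref{corC} (iii), our results do not show that any
stably rational torus is rational. In particular, we settle neither the
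case of the norm one torus of a quintic extension with group $A_5$,
which is stably rational by \cite{HY17}, nor that of the tori with
character lattice $\bZ[\zeta_r]$ where $r$ has at least three prime
divisors.

Section \ref{sePre} collects the facts on flabby classes which we need.
Theorems \ref{thB}, \ref{thU} and \ref{thI} are proved in Sections
\ref{seB}, \ref{seU} and \ref{seI}. Theorem \ref{thC} is proved in Section
\ref{seC}, and it is applied in Section \ref{seApp} to Corollary
\ref{corC} and Theorem \ref{thP}.

\section{Preliminaries: flabby classes and affine actions}\label{sePre}

A $G$-lattice is a {\it permutation} lattice if $G$ permutes one of its
bases, and it is {\it invertible} if it is a direct summand of a
permutation lattice. A lattice $F$ is {\it flabby} if
$\widehat H^{-1}(H,F)=0$ for all $H\leq G$. In that case
${\rm Ext}^1_G(F,P)=0$ for every permutation lattice $P$.
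A {\it flabby resolution} of $M$ is an exact sequence
$0\to M\to P\to F\to 0$ with $P$ permutation and $F$ flabby.
The class $[M]^{fl}=[F]$ is additive in $M$, and it is compatible with
inflation along surjections of groups (see \cite{CTS77}).

We call $M$ a {\it sign-permutation} lattice if $G$ permutes one of its
bases up to signs. Then $T_M$ is a product of Weil restrictions of
one-dimensional tori. Hence $T_M$ is $k$-rational, $[M]^{fl}=0$, and
$H^1(k',T_M)$ is killed by $2$ for every field $k'\supset k$.

\begin{theorem}[{Colliot-Th\'el\`ene and Sansuc
\cite[Proposition 9.5]{CTS87}}]\label{thCTS}
The group $H^1(G,[M]^{fl})$ is isomorphic to
\[
\Sha(G,M)={\rm Ker}\Big(H^2(G,M)\to
\prod_{g\in G}H^2(\langle g\rangle,M)\Big).
\]
\end{theorem}

Put $\bT(M)=(M\otimes\bQ)/M$. Then $H^2(H,M)\simeq H^1(H,\bT(M))$ for all
$H\leq G$. A $1$-cocycle $t$ with values in $\bT(M)$ defines an affine
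action $g*x=gx+t(g)$ on $\bT(M)$. The restriction of $t$ to $H$ is a
coboundary if and only if $H$ has a fixed point for this action.
This proves the following lemma.

\begin{lemma}\label{lemFix}
The class of $t$ lies in $\Sha(G,M)$ if and only if each element of $G$
has a fixed point. It is zero if and only if $G$ has a common fixed point.
\end{lemma}

\begin{lemma}\label{lemTwo}
Let $G\leq\GL(M)$ be finite with $-1\in G$. Then $\Sha(G,M)$ is killed by
$2$, and it does not change if $M$ is replaced by a $G$-sublattice of odd
index.
\end{lemma}
\begin{proof}
The automorphism of $M$ given by a central element of $G$ induces the
identity on $H^2(G,M)$. For the element $-1$ this gives the first
assertion. An inclusion of odd index induces isomorphisms on the
$2$-primary parts of all the groups $H^2(H,-)$, which gives the second.
\end{proof}

\section{Proof of Theorem \ref{thB}}\label{seB}

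Let $e_1,\ldots,e_4$ be the standard basis of $\bZ^4$. For
$I\subset\{1,2,3,4\}$, let $g_I$ be the diagonal matrix which changes the
signs of the coordinates in $I$. Put
\[
E=\{g_I\mid |I|\ \text{is even}\}\simeq C_2^3,\qquad
M_0=\{x\in\bZ^4\mid x_1+x_2\equiv x_3\equiv x_4 \pmod 2\}.
\]
The groups $H^1(G,[M]^{fl})$ were computed by machine for all lattices of
rank $4$ in \cite{HKY22}. We need one case, which can be done by hand.

\begin{lemma}\label{lem4}
$\Sha(E,M_0)\simeq\bZ/2\bZ$.
\end{lemma}
\begin{proof}
The subgroup $A=\bZ^4/M_0\simeq(\bZ/2\bZ)^2$ of $\bT(M_0)$ is a trivial
$E$-module. Its non-zero elements are $\bar e_1=\bar e_2$, $\bar e_3$ and
$\bar e_4$. We have $\bT(M_0)/A=\bT(\bZ^4)$ and $\Sha(E,\bZ^4)=0$. Hence
every class in $\Sha(E,M_0)$ is represented by a homomorphism $t:E\to A$.

The element $g_I$ has a fixed point if and only if $t(g_I)$ is represented
by a rational vector supported on $I$. Such a vector is necessarily
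integral, so the condition is $t(g_I)\in\langle\bar e_i\mid i\in I\rangle$.
It is automatic unless $I=\{1,2\}$, where it leaves two possible values.
Thus exactly $2\cdot4\cdot4=32$ homomorphisms represent classes in
$\Sha(E,M_0)$.

Let $x\in\bQ^4$ represent a common fixed point. Applying $-1$ shows that
$y=2x$ is integral, and then $t(g_I)=\sum_{i\in I}y_i\bar e_i$.
Conversely, each $y\in(\bZ/2\bZ)^4$ defines a coboundary by this formula.
If this coboundary is zero, then $I=\{3,4\}$ gives $y_3=y_4=0$, and
$I=\{1,3\},\{2,3\}$ give $y_1=y_2=0$. Hence exactly $16$ of the $32$
homomorphisms are coboundaries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The $E$-orbit of $(1,1,1,1)$ consists of eight vectors
$\pm f_1,\ldots,\pm f_4$, where the $f_i$ are pairwise orthogonal.
They span a sign-permutation lattice $M_1\subset\bZ^4$. Put
\[
M=M_0\oplus M_1\oplus(\bZ e_1)^{\oplus(n-8)},
\]
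and let $G\simeq E$ be the image of $E$ in $\GL(M)$. By Theorem
\ref{thCTS} and Lemma \ref{lem4}, $H^1(G,[M]^{fl})\simeq\bZ/2\bZ$.

It remains to see that $G$ is a Bravais group. The space $M\otimes\bQ$ has
four isotypic components $V_1,\ldots,V_4$, and $G$ acts on each by $\pm1$.
For any linear form $\lambda$ on $V_i$, extended by zero on the other
components, $\lambda^2$ is $G$-invariant. Let $b\in\GL(M)$ preserve all
invariant forms. Then $\lambda\circ b=\pm\lambda$ for all these $\lambda$,
so $b$ acts on each $V_i$ by a sign. Therefore $b$ is induced by some
$g_I$. The only vectors of length $2$ in $M_1$ are the $\pm f_i$. Since
$g_I(1,1,1,1)\in M_1$, the number $|I|$ is even, and $b\in G$.
\end{proof}

\section{Proof of Theorem \ref{thU}}\label{seU}

Put $\Lambda=M_H$ and $\Lambda^\circ=\Hom(\Lambda,\bZ)$. We glue $\Lambda$
to several root lattices of type $A_{\ell-1}$, where $\ell$ is a large
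prime. The gluing does not change the flabby class, and the roots prevent
any enlargement of the group.

\medskip
{\bf Step 1.} The choice of a set of linear forms and of $\ell$.

Let $B$ be the union of the $H$-orbits of the vectors in a basis of
$\Lambda^\circ$. The stabilizer $H_0$ of $B$ in $\GL(\Lambda^\circ)$ is
finite. Choose a non-zero $\omega_0\in4\Lambda^\circ$ with trivial
stabilizer in $H_0$, and put
\[
\Omega=B\cup2B\cup3B\cup H\omega_0.
\]
Then $\Omega=-\Omega$. An element of $\GL(\Lambda^\circ)$ which preserves
$\Omega$ preserves $B$ and $H\omega_0$, because it preserves divisibility.
Hence it lies in $H$.

For a permutation $\pi$ of $\Omega$, let $\gamma_\pi$ be the endomorphism
of $\Lambda^\circ$ which agrees with $\pi$ on the chosen basis. Take a
prime $\ell\geq\max\{11,m+2\}$ which divides none of the non-zero vectors
$\gamma_\pi(\omega)-\pi(\omega)$, for all $\pi$ and all $\omega\in\Omega$.
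Then the following hold.

(a) After removing any two pairs $\{\pm\omega\}$ from $\Omega$, the
remaining vectors span $\Lambda^\circ/\ell\Lambda^\circ$.

(b) A permutation of $\Omega$ which agrees modulo $\ell$ with a linear map
is induced by an element of $H$.

Indeed, in (a) one of $b,2b,3b$ remains for each basis vector $b$. In (b)
we have $\pi=\gamma_\pi$ on $\Omega$. So $\gamma_\pi$ is an automorphism
which preserves $\Omega$.

\medskip
{\bf Step 2.} The group and its flabby class.

Define
\begin{align*}
U&=\{f:\Omega\to\bZ\mid f(-\omega)=-f(\omega)\},\\
\widetilde U&=\{y:\Omega\to\bZ^\ell\mid y(-\omega)=-y(\omega)\},\\
W&=\{w:\Omega\to S_\ell\mid w(-\omega)=w(\omega)\},
\end{align*}
where $S_\ell$ is the symmetric group. The group $G=W\rtimes H$ acts on
$U$ and $\widetilde U$, and both are sign-permutation lattices. Let
$\varepsilon:\widetilde U\to U$ be the sum of the $\ell$ coordinates, and
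define $\iota:\Lambda\to U$ by $\iota(x)(\omega)=\omega(x)$. Put
\[
M=\{(x,y)\in\Lambda\oplus\widetilde U\mid\iota(x)=\varepsilon(y)\}.
\]
There are exact sequences of $G$-lattices
\begin{align}
&0\to M\to\Lambda\oplus\widetilde U
\xrightarrow{\ \varepsilon-\iota\ }U\to0,\label{eq1}\\
&0\to A\to M\to\Lambda\to0.\label{eq2}
\end{align}
Here $A={\rm Ker}\,\varepsilon$ is a direct sum of root lattices
$A_\omega=A_{-\omega}$ of type $A_{\ell-1}$, one for each pair
$\{\pm\omega\}$. By (\ref{eq2}), $G$ acts faithfully on $M$, and we regard
it as a subgroup of $\GL(M)$.

Take any Galois extension $L/k$ with group $G$. By (\ref{eq1}),
$T_\Lambda\times T_{\widetilde U}\to T_M$ is a torsor under $T_U$.
The $G$-map $U\to\Lambda\oplus\widetilde U$,
$f\mapsto(0,f\cdot(1,\ldots,1))$, followed by $\varepsilon-\iota$, is
multiplication by $\ell$. Hence the class of the generic fibre in
$H^1(k(T_M),T_U)$ is killed by $\ell$. It is also killed by $2$, so it is
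zero. Thus $T_\Lambda\times T_{\widetilde U}$ is birational to
$T_M\times T_U$. The tori $T_U$ and $T_{\widetilde U}$ are rational, and
Theorem \ref{thEVS} gives $[M]^{fl}=[\Lambda]^{fl}$.

\medskip
{\bf Step 3.} The roots of a finite overgroup.

Let $G'$ be a finite group with $G\leq G'\leq\GL(M)$, and fix a
$G'$-invariant inner product. The sublattices $A_\omega$ and $M^W$ are
pairwise orthogonal, since they lie in different isotypic components for
$W$. In particular, $(x,y)\in M$ is orthogonal to $A_\omega$ if and only if
all coordinates of $y(\omega)$ are equal. In that case
$\omega(x)\equiv0\pmod\ell$.

Let $\Phi$ be the set of primitive vectors $\beta\in M$ whose orthogonal
reflection $s_\beta$ lies in $G'$. Since $(1-s_\beta)M\subset\bZ\beta$,
this is a reduced crystallographic root system in its span. It contains the
root system $\Phi_\omega$ of $A_\omega$, which comes from the
transpositions in $W$. We claim that $\Phi_\omega$ is an irreducible
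component of $\Phi$.

Let $\Psi$ be the component containing $\Phi_\omega$. Its rank is at least
$10$, so it is of classical type. We use the usual coordinates, in which
each root has at most two non-zero entries. After sign changes, each
$\Phi_{\omega'}\subset\Psi$ consists of the differences of the coordinate
vectors indexed by a set $I_{\omega'}$ of size $\ell$. A root whose support
meets $I_{\omega'}$ is not orthogonal to $\Phi_{\omega'}$. Hence the sets
$I_{\omega'}$ of different pairs are disjoint, and each root of $\Psi$ is
orthogonal to all but at most two of the lattices $A_{\omega'}$.

Suppose that $\Psi\neq\Phi_\omega$. By irreducibility, some
$\beta=(x,y)\in\Psi\setminus\Phi_\omega$ is not orthogonal to
$\Phi_\omega$. Up to order and a common sign, its coordinates in $I_\omega$
are
\[
(1,0,\ldots,0),\qquad(2,0,\ldots,0)\qquad\text{or}\qquad(1,1,0,\ldots,0).
\]
The differences of the entries of $y(\omega)$ are the pairings of $\beta$
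with the coroots of $\Phi_\omega$. So $y(\omega)$ is one of these vectors,
up to order, sign and an integer multiple of $(1,\ldots,1)$. It follows
that $\omega(x)\not\equiv0\pmod\ell$. On the other hand,
$\omega'(x)\equiv0\pmod\ell$ outside at most two pairs $\{\pm\omega'\}$.
By (a) we get $x\in\ell\Lambda$, a contradiction. This proves the claim.

\medskip
{\bf Step 4.} Maximality.

The other components of $\Phi$ lie in $M^W$, whose rank is $m<\ell-1$.
Hence each $g\in G'$ permutes the $\Phi_\omega$. The automorphism group of
a root system of type $A_{\ell-1}$ is $\{\pm1\}\times S_\ell$. So, after
multiplying $g$ by an element of $W$, there is a permutation $\pi$ of
$\Omega$ commuting with $-1$ such that
\[
(gy)(\pi\omega)=y(\omega)\qquad(y\in A,\ \omega\in\Omega).
\]
By (\ref{eq2}), $g$ induces an automorphism $\bar g$ of $\Lambda$.
Write $g(x,y)=(\bar gx,y')$ for $(x,y)\in M$. The orthogonal projection
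onto $A\otimes\bQ$ commutes with $g$, so $y'(\pi\omega)-y(\omega)$ is an
integer multiple of $(1,\ldots,1)$. Summing the coordinates gives
\[
(\pi\omega)(\bar gx)\equiv\omega(x)\pmod\ell\qquad(x\in\Lambda).
\]
By (b), $\pi$ is induced by some $h\in H$. Then $h^{-1}g\in G'$ acts
trivially on $A$ and on $\Lambda/\ell\Lambda$. It has finite order, so it
acts trivially on $\Lambda$ by Minkowski's lemma, and then on $M$.
Thus $G'=G$. This proves Theorem \ref{thU}.\qed

\begin{proof}[Proof of Corollary \ref{corU}]
(i) Only elementary abelian $2$-groups occur, by Lemma \ref{lemTwo}.
The case $r=0$ occurs for $n=1$. For $r\geq1$, apply Theorem \ref{thU} to
$E$ acting on $M_0^{\oplus r}$ and use Lemma \ref{lem4}. Note that
inflation does not change $H^1$ of a lattice.

(ii) Let $K/k$ be the splitting field of the given torus, with group $H$,
and let $G=W\rtimes H$ be as above. Let $G$ act on the rational function
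field $K(t_{\{\pm\omega\},i})$, $1\leq i\leq\ell$, through $H$ on $K$ and by
permuting the variables. The fixed field of $W$ is generated over $K$ by
elementary symmetric functions, which $H$ permutes. By Galois descent for
vector spaces, the fixed field of $G$ is $k$-rational. Hilbert's
irreducibility theorem now embeds $K/k$ in a Galois extension with group
$G$, compatibly with $G\to H$. The assertion follows from Theorems
\ref{thEVS} and \ref{thU}.
\end{proof}

\section{Proof of Theorem \ref{thI}}\label{seI}

Let $X$ be a set with $v\geq4$ elements, $\mathbf{1}$ be the constant
function $1$ on $X$, and $J=\bZ^X/\bZ\mathbf{1}$. We regard a graph on $X$
as an $\bF_2$-valued function $\gamma$ on the two-element subsets of $X$.
For $s\in\bF_2^X$, {\it switching} by $s$ replaces $\gamma(P,Q)$ with
$\gamma(P,Q)+s(P)+s(Q)$. An orbit of this operation is a
{\it switching class}; such classes are equivalent to two-graphs.
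Each switching class is a principal homogeneous space under
$\bF_2^X/\bF_2\mathbf{1}=J/2J$.

\begin{theorem}[{Mallows and Sloane \cite{MS75}, see also \cite{Cam77}}]
\label{thMS}
A permutation of $X$ which preserves a switching class fixes some graph in
that class.
\end{theorem}

\begin{lemma}\label{lemSw}
Let $\Gamma\leq{\rm Sym}(X)$ preserve a switching class $\Sigma$, and
assume that no graph in $\Sigma$ is fixed by $\Gamma$. Then
$\Sha(\{\pm1\}\times\Gamma,J)\neq0$.
\end{lemma}
\begin{proof}
Choose a base point to identify $\Sigma$ with the $2$-torsion subgroup
$\frac12J/J$ of $\bT(J)$. The action of $\Gamma$ on $\Sigma$ is then
$x\mapsto gx+t(g)$ for a cocycle $t$ with $2t=0$. The same formula defines
an affine action on $\bT(J)$, which commutes with $x\mapsto-x$.
We obtain an affine action of $\{\pm1\}\times\Gamma$ in which the fixed
set of $-1$ is $\Sigma$. By Theorem \ref{thMS}, each element $\pm g$ has a
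fixed point. By assumption there is no common fixed point.
Now apply Lemma \ref{lemFix}.
\end{proof}

The group in this lemma is not maximal, since ${\rm Sym}(X)$ acts on $J$.
We remove the extra symmetries by passing to a sublattice of odd index.
Let $q$ be as in Theorem \ref{thI}, and let $\ell$ be an odd prime divisor
of $q+1$.

\medskip
{\bf Step 1.} The unitary two-graph.

On $\bF_{q^2}^3$, take the Hermitian form
\[
\langle(x,y,w),(x',y',w')\rangle=yw'^q+wy'^q-xx'^q.
\]
Let $X$ be the set of its isotropic points in the projective plane:
\[
X=\{(x:y:1)\mid y^q+y=x^{q+1}\}\cup\{\infty\},\qquad\infty=(0:1:0).
\]
We have $v=q^3+1$. Every $y\in\bF_{q^2}$ occurs as a coordinate, since the
norm onto $\bF_q$ is surjective. The group $\Gamma={\rm P\Gamma U}_3(q)$
is doubly transitive on $X$. The line through two points of $X$ meets $X$
in $q+1$ points; such an intersection is called a {\it block}. Each point
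lies on $q^2$ blocks.

Choose a representative vector $a_P$ for each $P\in X$. For $P\neq Q$ we
have $\langle a_P,a_Q\rangle\neq0$. Put $\gamma(P,Q)=0$ if this element is
a square in $\bF_{q^2}$, and $\gamma(P,Q)=1$ otherwise. This is symmetric
in $P$ and $Q$, and changing the representatives amounts to switching.
We get a $\Gamma$-invariant switching class $\Sigma$ (Taylor \cite{Tay77}).

The sum of $\gamma$ over the three edges of a triangle is unchanged by
switching. For the triangle $\{\infty,(0:0:1),(x:y:1)\}$, $y\neq0$, it is
zero exactly when $y$ is a square. So both values occur, and $\Sigma$
contains neither the empty graph nor the complete graph. By double
transitivity, $\Gamma$ fixes no graph in $\Sigma$. Lemma \ref{lemSw} gives
\begin{equation}\label{eq3}
\Sha(\{\pm1\}\times\Gamma,J)\neq0.
\end{equation}

\medskip
{\bf Step 2.} A code over $\bF_\ell$.

Let $C\subset\bF_\ell^X$ be the space of functions whose sum over every
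block is zero. It is $\Gamma$-invariant and contains $\mathbf{1}$.
If $c\in C$ and $c(P)\neq0$, then each block through $P$ contains another
point of the support of $c$. Hence
\begin{equation}\label{eq4}
|{\rm supp}(c)|\geq q^2+1\qquad(0\neq c\in C).
\end{equation}

We need that $C\neq\bF_\ell\mathbf{1}$. This is known
(see Hiss \cite{His04}), and here is a direct argument. Let
$\lambda:\bF_{q^2}^\times\to\bF_\ell$ be a surjective homomorphism. It
vanishes on $\bF_q^\times$, which consists of $(q+1)$-th powers. Put
$\lambda(0)=0$, and define a non-constant function by
$c(x:y:1)=\lambda(y)$ and $c(\infty)=0$.
On a block lying on a line $y=b$, the function $c$ is constant, so its sum
is zero. Every other block lies on a line $x=\alpha y+\beta$. Its affine
points correspond to the roots of
\[
(\alpha y+\beta)^{q+1}-y^q-y,
\]
and the number of these points equals the degree of this polynomial.
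The highest and the lowest non-zero coefficients lie in $\bF_q^\times$.
So does the product of the non-zero roots, and the sum of $c$ is again
zero. Thus $c\in C$.

\medskip
{\bf Step 3.} The permutations which preserve $C$.

Let $\Gamma'\geq\Gamma$ be the stabilizer of $C$ in ${\rm Sym}(X)$. It does
not contain the alternating group. Otherwise, for a suitable $3$-cycle
$\sigma$, the function $c-\sigma c$ would contradict (\ref{eq4}).
The degree $v$ is divisible by $2\ell$, so it is not a prime power, and the
doubly transitive group $\Gamma'$ is almost simple. By the classification
of such groups (see \cite{Cam81}), either
$v\in\{11,12,15,22,23,24,28,176,276\}$, or the socle of $\Gamma'$ appears
in the following table.
\begin{center}
\begin{tabular}{ll}
socle & $v-1$\\\hline
${\rm PSL}_d(r)$ & $r(r^{d-2}+\cdots+r+1)$\\
${\rm PSU}_3(r)$ & $r^3$\\
${}^2G_2(r)$, $r$ a power of $3$ & $r^3$\\
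${\rm Sz}(r)$, $r$ a power of $2$ & $r^2$\\
${\rm Sp}_{2d}(2)$, $d\geq3$ & $(2^d\pm1)(2^{d-1}\mp1)$
\end{tabular}
\end{center}
We have $v-1=q^3$ with $q\geq5$ prime. This excludes the listed degrees
and the third and fourth rows. It excludes the last row, where the two
factors exceed $1$ and their greatest common divisor divides $3$. In the
first row it forces $d=2$ and $r=q^3$. This is impossible, because a Sylow
$q$-subgroup of ${\rm P\Gamma L}_2(q^3)$ is abelian and that of $\Gamma$ is
not. Hence the socle is ${\rm PSU}_3(q)$. Its automorphism group is
${\rm P\Gamma U}_3(q)$, so $\Gamma'=\Gamma$.

\medskip
{\bf Step 4.} The lattice.

Put
\[
M=\{u\in\bZ^X\mid u\bmod\ell\in C\}/\bZ\mathbf{1},\qquad
|u|^2=\frac1v\sum_{\{P,Q\}}(u(P)-u(Q))^2.
\]
Then $\ell J\subset M\subset J$, and $M$ has rank $q^3$. With this form,
$J$ is the weight lattice $A_{v-1}^*$. It is generated by its minimal
vectors, which have norm $1-1/v$, and its isometry group is
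$\{\pm1\}\times{\rm Sym}(X)$.

Let $u\in M\setminus\ell J$. Then $u$ is non-constant modulo $\ell$. Apply
(\ref{eq4}) to $u-u(P)\mathbf{1}$ for each $P\in X$. Since
$\ell\leq(q+1)/2$, we obtain
\[
|u|^2\geq\frac{q^2+1}{2}>\frac{(q+1)^2}{4}\geq\ell^2.
\]
So the minimal vectors of $M$ are those of $\ell J$, and every isometry of
$M$ preserves $J$. By Step 3, the isometry group of $M$ is
$G=\{\pm1\}\times\Gamma$.

Double transitivity implies that $M\otimes\bQ$ is absolutely irreducible.
Hence the $G$-invariant form is unique up to a scalar, and every finite
overgroup of $G$ in $\GL(M)$ consists of isometries. Therefore $G$ is a
maximal finite subgroup. Finally, $H^1(G,[M]^{fl})\neq0$ by (\ref{eq3}),
Lemma \ref{lemTwo} and Theorem \ref{thCTS}.\qed

\section{Proof of Theorem \ref{thC}}\label{seC}

Let $S$ be a finite $p$-group. The ring $\bZ_p[S]$ is local, so the
lattices $\bZ_p[S/H]$ are indecomposable. By the Krull-Schmidt theorem,
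direct summands of permutation $\bZ_p[S]$-lattices are permutation
lattices. The next lemma uses Nakayama's lemma on coinvariants modulo $p$,
as is done for permutation presentations of lattices in \cite{LMMR13}.

\begin{lemma}\label{lemMin}
Let $0\to V\to P\xrightarrow{\phi}Q\to0$ be an exact sequence of
$\bZ_p[S]$-lattices in which $P$ and $Q$ are permutation. Assume that the
rank of $Q$ is minimal among such sequences for $V$. Then we may write
\[
P=\bigoplus_{i=1}^s\bZ_p[S/H_i],\qquad Q=\bigoplus_{j=1}^r\bZ_p[S/K_j],
\]
where $s\geq r$ and $H_j$ is a proper subgroup of $K_j$ for $1\leq j\leq r$.
\end{lemma}
\begin{proof}
Decompose $P$ and $Q$ into transitive summands, and let
$\phi_{ji}:\bZ_p[S/H_i]\to\bZ_p[S/K_j]$ be the components of $\phi$. Let
$a_{ji}\in\bF_p$ be the sum of the coefficients of $\phi_{ji}(H_i)$ modulo
$p$. The matrix $(a_{ji})$ describes $\phi$ on coinvariants modulo $p$, so
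it has rank $r$. Some term in the expansion of some $r\times r$ minor is
non-zero. After renumbering the $H_i$, we have $a_{jj}\neq0$ for all
$j\leq r$.

The vector $\phi_{jj}(H_j)$ is fixed by $H_j$, and the non-trivial orbits of
$H_j$ have length divisible by $p$. Hence $H_j$ has a fixed point on
$S/K_j$. Replacing $K_j$ by a conjugate, we get $H_j\leq K_j$.

By Nakayama's lemma, $\phi_{jj}$ is surjective. If $H_j=K_j$, it is an
isomorphism. Elementary row and column operations then split $\phi$ into
$\phi_{jj}$ and a surjection between the remaining summands. The kernel of
the latter is isomorphic to $V$, which contradicts minimality.
\end{proof}

\begin{theorem}[{Weiss \cite[Theorem 3]{Wei88}}]\label{thW}
Let $V$ be a $\bZ_p[\zeta_p][S]$-lattice such that $V/(1-\zeta_p)V$ is a
permutation $\bF_p[S]$-module. Then $V$ is a direct sum of lattices induced
from characters $K\to\langle\zeta_p\rangle$ of subgroups $K\leq S$.
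\end{theorem}

\begin{proof}[Proof of Theorem \ref{thC}]
Put $V=M\otimes\bZ_p$, $Z=\langle z\rangle$ and
$\nu=1+z+\cdots+z^{p-1}$. Since $V^Z=0$, we have $\nu V=0$.

(i) $\Rightarrow$ (ii). A flabby resolution of $M$, tensored with $\bZ_p$,
is an exact sequence $0\to V\to P\to Q\to0$ with $P$ and $Q$ permutation
$\bZ_p[S]$-lattices. Choose a minimal one, written as in Lemma
\ref{lemMin}. The lattices $P^Z$ and $Q^Z$ have the same rank, that is,
\[
\sum_{i=1}^s[S:H_iZ]=\sum_{j=1}^r[S:K_jZ].
\]
As $H_j\leq K_j$, this forces $s=r$ and $H_jZ=K_jZ$ for all $j$.
As $H_j\neq K_j$, we obtain $K_j=H_j\times Z$. In particular, $Z$ acts
trivially on $Q$, so $\nu$ is injective on $Q$. It follows that $V$ is the
kernel of $\nu$ on $P$. The kernel of $\nu$ on $\bZ_p[K_j/H_j]$ is
isomorphic to $\bZ_p[\zeta_p]$, and hence
$V\simeq\bigoplus_j\Ind_{K_j}^S\bZ_p[\zeta_p]$.

(ii) $\Rightarrow$ (i). Inducing the sequences
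$0\to\bZ_p[\zeta_p]\to\bZ_p[C_p]\to\bZ_p\to0$ gives an exact sequence
$0\to V\to P\to Q\to0$ with $P$ and $Q$ permutation. Let
$0\to V\to P'\to F'\to0$ come from a flabby resolution of $M$.
The pushout of $P\leftarrow V\to P'$ is an extension of $F'$ by $P$, and
also an extension of $Q$ by $P'$. Both extensions split. So
$F'\oplus P\simeq Q\oplus P'$, and $F'$ is a permutation lattice.

(ii) $\Rightarrow$ (iii). Since $V^Z=0$, each subgroup $K$ in (ii) contains
$z$, and $z$ has non-trivial image in $\langle\zeta_p\rangle$. Hence
$M/(1-z)M=V/(1-z)V$ is the direct sum of the modules $\bF_p[S/K]$.

(iii) $\Rightarrow$ (ii). Make $V$ a $\bZ_p[\zeta_p][S]$-lattice by letting
$\zeta_p$ act as $z$, and apply Theorem \ref{thW}. The characters which
occur are non-trivial, because $V^S=0$.
\end{proof}

\section{Applications of Theorem \ref{thC}}\label{seApp}

\begin{proof}[Proof of Corollary \ref{corC}]
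(i) Apply Theorem \ref{thC} with $p=2$ and $z=-1$.

(ii) The fixed space of $z_p$ is a proper $G$-submodule of $M\otimes\bQ$,
hence zero. Apply Theorem \ref{thC} for every $p$, and then Theorem
\ref{thEVS}.

(iii) A sign-permutation lattice gives a rational torus. So it suffices to
show that $M$ is a sign-permutation lattice when $T$ is retract rational.
Let $S$ be a Sylow $2$-subgroup. Its center is non-trivial and consists of
scalars, so $-1\in S$. By Theorem \ref{thC}, there is a sign-permutation
$S$-lattice $M'$ with $M'\otimes\bZ_2\simeq M\otimes\bZ_2$.

By absolute irreducibility, $\Hom_S(M',M)$ is infinite cyclic. A generator
$f$ is an isomorphism at $2$. For an odd prime $p$, the $S$-module
$M'/pM'$ is irreducible and $f$ is non-zero modulo $p$, so $f$ is also an
isomorphism at $p$. Thus $S$ permutes a basis of $M$ up to signs. The
$S$-invariant quadratic form is unique up to a scalar, so this basis is
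orthonormal for a $G$-invariant form. Therefore $G$ permutes it up to signs.
\end{proof}

Two lattices are in the same {\it genus} if their completions at every
prime are isomorphic. We use the following theorem of Roiter
(see \cite[Section 31]{CR81}). Let $M$ and $M'$ be lattices in the same
genus over an order in a semisimple $\bQ$-algebra, and let $N$ be a
faithful lattice over that order. Then $M\oplus N\simeq M'\oplus N'$ for
some $N'$ in the genus of $N$.

\begin{proof}[Proof of Theorem \ref{thP}]
For a $G$-lattice $Y$, let $c(Y)\in{\rm Cl}(\mathcal{O})$ be the Steinitz
class of $\Hom_G(Y,N)$. The groups ${\rm Ext}^1_G(Y,N)$ are finite
$p$-groups, and the unique prime of $\mathcal{O}$ above $p$ is principal.
Hence $c$ is additive on short exact sequences of lattices. The group $G$
permutes an $\mathcal{O}$-basis of $N$ up to roots of unity. So, for each
$H\leq G$, the module $N^H$ is free, with a basis of orbit sums. Thus $c$
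vanishes on permutation lattices, and
\begin{equation}\label{eq5}
[Y]^{fl}=0\quad\Longrightarrow\quad c(Y)=0.
\end{equation}

(i) $\Rightarrow$ (ii). Since $G$ is irreducible, $M^z=0$. The assertion
follows from Theorem \ref{thC} and (\ref{eq5}).

(ii) $\Rightarrow$ (iii). By Theorem \ref{thC}, there is a direct sum $M'$
of lattices $\Ind_{K'}^G\bZ[\zeta_p]$ with
$M'\otimes\bZ_p\simeq M\otimes\bZ_p$. The two lattices are rationally
isomorphic. At a prime $\ell\neq p$, the order $\bZ_\ell[G]$ is maximal, so
they are isomorphic there too. Thus $M$ and $M'$ are in the same genus.

The $C_p$-lattice $\bZ[\zeta_p]$ is isomorphic to the augmentation ideal of
$\bZ[C_p]$, and its torus is an open subset of $\mathbb{P}^{p-1}$. Weil
restriction preserves rationality, so $T_{M'}$ is $k$-rational. The same
holds for $T_N$, because $\mathcal{O}$ is induced from $\bZ[\zeta_p]$.

Apply Roiter's theorem to the image of $\bZ[G]$ in ${\rm End}(M\otimes\bQ)$.
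We get $M\oplus N\simeq M'\oplus N'$ with $N'$ in the genus of $N$.
We have $c(M)=0$ by assumption, and $c(M')=c(N)=0$ by (\ref{eq5}). Hence
$\Hom_G(N',N)$ is free of rank one over $\mathcal{O}$. Since
${\rm End}_G(N)=\mathcal{O}$, this module is generated at each prime by an
isomorphism. A global generator is therefore an isomorphism $N'\simeq N$.
We conclude that
\[
T_M\times T_N\simeq T_{M'}\times T_N.
\]
The right-hand side is $k$-rational, and $T_N$ is $k$-rational of dimension
$n$. This proves (iii).

The implication (iii) $\Rightarrow$ (i) holds by definition.
\end{proof}

\end{document}
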